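\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}

\newcommand\eps{\varepsilon}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\renewcommand\SS{\mathbb{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\cS{\mathcal{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\fg{\mathfrak{g}}
\newcommand\so{\mathfrak{so}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\title[Absolute continuity and mixing for folding maps]
{Absolute continuity and mixing rates for random folding maps on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

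\begin{document}

\begin{abstract}
We study the random walk on $\SS^{d-1}$ generated by finitely many folding
maps. Let $d\ge3$. For almost every set of directions not contained in a closed
hemisphere, and for all weights, the invariant measure is equivalent to the
uniform measure and is approached at a stretched exponential rate. If $d\ne4$,
the rate is exponential for the regular simplex and for a dense family of
rational directions. On the circle, the invariant measure can be singular.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about the distribution of a point on a sphere that has been
folded many times in random directions. A fold fixes one hemisphere and
reflects the other onto it. Away from the crease it is a local isometry, but
it is two-to-one and does not preserve the uniform measure.

For random rotations, the picture is classical. If they generate a dense
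subgroup, the steady state is uniform. In dimension $d\ge3$, non-commutativity
makes the convergence fast: the rate is always at least stretched exponential,
and it is exponential if the matrix entries are algebraic. The proofs use that
the steps are independent and that the steady state is known.

For random folds, both features are lost, since the position of the point
decides whether it gets reflected. Burchard, Chambers, and
Dranovski~\cite{BCD} found conditions under which this walk has a unique
invariant measure. They showed that it is uniform only if the law of the
directions is even, and they left two problems open: {\em Is the invariant
measure equivalent to the uniform measure, and how fast is it approached?}
They expected the first answer to be always affirmative.

We find that the answer depends on the dimension. On the circle, four
directions already produce a singular measure (Theorem~\ref{Thm:circle}). For
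$d\ge3$, equivalence holds for almost every finite set of directions, including
sets of the minimal size $d+1$, however uneven the weights are
(Theorem~\ref{Thm:ac}). The rates of convergence are of the same form as for
rotations (Theorems~\ref{Thm:ac} and~\ref{Thm:exp}). We do not decide whether
equivalence holds for {\em every} law of directions when $d\ge3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{sec:main}

We first fix the notation. Let $\sigma$ be the uniform probability measure on
$\SS^{d-1}$. Distances are chordal, and $B(x,\eps)$ is a closed ball. For a
signed measure $\nu$, we write $|\nu|$ for its variation and $\|\nu\|$ for the
total mass of $|\nu|$.

For $u\in\SS^{d-1}$ let $R_ux=x-2(x\cdot u)u$. The {\bf folding map} $F_u$
sends $x$ to $R_ux$ if $x\cdot u<0$, and fixes $x$ otherwise. It does not
increase distances. Let $\mu$ be a probability measure with finite support
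$G=\{u_1,\dots,u_k\}$ and smallest weight $\mu_*>0$. The {\bf random walk} is
$X_n=F_{U_n}X_{n-1}$, where the $U_n$ are independent with law $\mu$. Its
transition operator is $T\phi(x)=\int\phi(F_ux)\,d\mu(u)$, and $T\#$ is the dual
action on measures. The hypotheses of~\cite{BCD} are:
\begin{itemize}
\item[(C1)] $G$ is not contained in a closed hemisphere;
\item[(C2)] the group $\Gamma$ generated by the reflections $R_i=R_{u_i}$ is
dense in $O(d)$.
\end{itemize}
We use three consequences of these conditions, proved
in~\cite[Theorems 1 and 2, Proposition 6.2, Lemmas 5.1 and 5.2]{BCD}.
\begin{itemize}
\item[(F1)] For every non-empty open set, there is a finite sequence in $G$
along which the trajectory of every starting point visits that set.
\item[(F2)] There is a unique probability measure $\rho$ with $T\#\rho=\rho$,
and $T^n\phi\to\int\phi\,d\rho$ uniformly for every continuous $\phi$.
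\item[(F3)] If $\sigma(F_uA\setminus A)=0$ for all $u\in G$, then
$\sigma(A)\in\{0,1\}$.
\end{itemize}
We measure convergence in the $1$-Wasserstein distance $d_W$, by
$$
\omega(n)=\sup_x\, d_W(T^n\#\delta_x,\rho)\,.
$$
This sequence is non-increasing, and tends to zero by (F2) and the
Arzel\`a-Ascoli theorem.

Our first result requires two arithmetic conditions on the numbers
$b_{ij}=2u_i\cdot u_j$.
\begin{itemize}
\item[(C3)] There is a non-archimedean absolute value $|\cdot|_v$ on $\CC$ such
that $|b_{ij}|_v=|b_{12}|_v>1$ for all $i\ne j$, and
$|\det(b_{ij})_{i,j\le d}|_v=|b_{12}|_v^d$.
\item[(C4)] There is $\beta\ge2$ with the following property. If $n\ge2$, and
$Q$ is an integer polynomial of degree at most $n$ with coefficients bounded by
$e^n$, then its value at $(b_{ij})$ is either zero or at least $e^{-n^\beta}$
in modulus.
\end{itemize}
Condition (C3) implies (C2), see Lemma~\ref{lem:stab}.

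\begin{Thm}[Absolute continuity]\label{Thm:ac}
Let $d\ge3$, and let $G$ satisfy {\rm (C1)}, {\rm (C3)}, and {\rm (C4)}. For
every probability measure $\mu$ with support $G$, the measures $\rho$ and
$\sigma$ have the same null sets. Moreover, there are $C,\alpha>0$ with
$$
\omega(n)\le C\exp(-n^\alpha)\qquad(n\ge1)\,.
$$
\end{Thm}

The arithmetic conditions are generic, and they hold in the most symmetric
minimal example (Proposition~\ref{prop:examples}).

\begin{Cor}\label{cor:ae}
Let $d\ge3$ and $k\ge d+1$. The conclusions of Theorem~\ref{Thm:ac} hold, for
all positive weights, for almost every $k$-tuple of directions that satisfies
{\rm (C1)}. They also hold for the vertices of the regular simplex.
\end{Cor}

For algebraic directions we determine the order of $\log\omega(n)$.

\begin{Thm}[Exponential mixing]\label{Thm:exp}
Let $d\ge3$, $d\ne4$. Assume that $G$ satisfies {\rm (C1)} and {\rm (C3)}, and
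that the $b_{ij}$ are algebraic. For every $\mu$ with support $G$, there are
$c,C>0$ with
$$
ck^{-n/(d-1)}\le\omega(n)\le Ce^{-cn}\qquad(n\ge1)\,.
$$
\end{Thm}

This applies to the regular simplex, and to a dense subset of the $k$-tuples
that satisfy (C1). Dimension two behaves differently.

\begin{Thm}[Singularity]\label{Thm:circle}
Let $u,v\in\SS^1$ enclose an angle incommensurable with $\pi$, and let $\mu$
have support $\{\pm u,\pm v\}$. If $\mu$ is not even, then $\rho$ is singular
with respect to $\sigma$.
\end{Thm}

The proof of Theorem~\ref{Thm:ac} has three parts. We write $X_n=W_nX_0$, where
$W_n$ is the product of the reflections that were actually applied. In
Section~\ref{sec:escape} we show that $W_n$ escapes exponentially fast from
linear subspaces, although its increments are dependent. In particular, the walk
is rarely close to a crease, and $W_n$ takes exponentially many values.

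The key step is in Section~\ref{sec:sym}. Since $W_n$ is an isometry, an entropy
identity shows that the fine position of $X_n$ reveals hardly more about $W_n$
than the fine position of $X_0$ does. The latter reveals almost nothing, because
only the side of each crease matters. Hence, if two likely values $w,w'$ of
$W_n$ nearly coincide, then $w^{-1}w'$ is locally an approximate symmetry of the
distribution, in total variation (Lemma~\ref{lem:info}). Such pairs exist by the
pigeonhole principle. Finally, commutators turn these symmetries into symmetries
at all smaller scales in a long range (Lemma~\ref{lem:SK}). This is where $d\ge3$
is essential.

The first two theorems are deduced in Section~\ref{sec:rates}, and the third is
proved in Section~\ref{sec:circle}. Constants $c,C>0$ may depend on $\mu$ and
change from line to line. The exponent $\beta$ will be increased finitely many
times.

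%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation and related work}
\label{sec:related}

Folding maps arise in the study of random two-point
symmetrizations~\cite{BF,BCD}. The two problems treated here are Questions 7.3
and 7.4 of~\cite{BCD}. It is observed there that $\rho$ is absolutely continuous
if $\mu$ has an absolutely continuous component, and it is asked whether a
finite set of directions can give a rate better than $n^{-1}$. We know of no
earlier result on either problem for a singular $\mu$ that is not even. Our
estimates concern a single trajectory, and we make no claim about rates for
symmetrizations.

If $\mu$ is even, then $(W_n)$ is a lazy random walk on $O(d)$ with independent
increments. For such walks, stretched exponential rates follow from work of
Dolgopyat~\cite{Do} and Varj\'u~\cite{Va}. Exponential rates for algebraic
generators are due to Bourgain and Gamburd~\cite{BG} and to Benoist and
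de~Saxc\'e~\cite{BdS}. To our knowledge, an exponential rate for almost every set
of generators is open even in that setting.

In general, the folding walk is a random isometry with place-dependent
probabilities. For rotations of tori, such chains were studied by
Sinai~\cite{Si} and by Conze and Guivarc'h~\cite{CG}; see also~\cite{Cz}. In the
reversible case an invariant density solves a cohomological equation, and
Theorem~\ref{Thm:circle} rests on the same principle. For finite reflection
groups, a close relative is Lam's Markov chain on a Weyl group~\cite{Lam}.

Several of our tools adapt known ideas. Condition (C3) is a ping-pong condition
in the sense of Tits~\cite{Ti}, and (C4) is a weak Diophantine property of the
kind proved by Kaloshin and Rodnianski~\cite{KR}. The induction on dimension in
Lemma~\ref{lem:span} is in the spirit of the escape from subvarieties of Eskin,
Mozes, and Oh~\cite{EMO}. Comparing entropies at two scales is familiar from
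Hochman's work~\cite{Ho}. Lemma~\ref{lem:SK} is a local variant of the
Solovay-Kitaev argument~\cite{DN}, and Theorem~\ref{Thm:exp} uses the flattening
lemma of~\cite{BdS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conditions (C3) and (C4)}
\label{sec:C3C4}

Let $d\ge3$ until the end of Section~\ref{sec:rates}. We begin with examples.

\begin{prop}\label{prop:examples}
Let $k\ge d+1$. Conditions {\rm (C3)} and {\rm (C4)} hold for almost every
$k$-tuple of directions, for a dense set of $k$-tuples with rational
coordinates, and for the vertices of the regular simplex.
\end{prop}

\begin{proof}
If the $b_{ij}$ are algebraic, Liouville's inequality gives (C4), with the
better bound $e^{-Cn}$. For (C3), it suffices to define the absolute value on a
subfield that contains the $b_{ij}$, since non-archimedean absolute values extend
to larger fields.

For the simplex, $b_{ij}=-2/d$ for $i\ne j$, and the determinant equals
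$(2/d)^d(d+1)^{d-1}$. We take the $p$-adic absolute value, where $p$ divides the
reduced denominator of $2/d$.

Next, write $u_i=n_i/q_i$, where $n_i=(2t_i,\,t_i\cdot t_i-1)$,
$q_i=1+t_i\cdot t_i$, and $t_i\in\RR^{d-1}$. Choose distinct rational unit
vectors $s_1,\dots,s_k\in\QQ^{d-1}$, the first $d$ of them affinely independent.
Take a large prime $p\equiv1\bmod4$ and $\iota\in\mathbb Z_p$ with $\iota^2=-1$.
Suppose that
\begin{equation}\label{eq:cong}
t_i\equiv(1+p)\,\iota s_i \pmod{p^2}\qquad(1\le i\le k)\,.
\end{equation}
Then $|q_i|_p=1/p$ and $n_i\equiv(2\iota s_i,-2)\bmod p$. So
$\det(n_1,\dots,n_d)$ and $n_i\cdot n_j\equiv4(1-s_i\cdot s_j)$, for $i\ne j$,
are $p$-adic units. This gives (C3) with $|b_{12}|_p=p^2$. The rational solutions
of Eq.~\eqref{eq:cong} are dense in the real topology. There is also a $p$-adic
solution whose coordinates are algebraically independent over $\QQ$. For almost
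every real $t=(t_i)$, we can therefore embed $\QQ(t)$ into $\QQ_p$ so that
Eq.~\eqref{eq:cong} holds, and pull back the absolute value.

It remains to prove (C4) for almost every $t$. After multiplication by
$\prod q_i^n$, the value of $Q$ becomes an integer polynomial of degree at most
$Cn$ in the $N=k(d-1)$ coordinates of $t$. In a fixed box, a non-zero integer
polynomial of degree at most $m$ has modulus below $\eps<1$ only on a set of
measure at most $Cm\,\eps^{1/(2^Nm)}$. This follows by induction on $N$: either
the leading coefficient in the last variable, or the product of the distances of
that variable to the roots, is below $\sqrt\eps$. There are at most $\exp(n^C)$
choices of $Q$. The Borel-Cantelli lemma gives (C4) for large $n$, and increasing
$\beta$ takes care of the remaining $n$.
\end{proof}

From now on we assume (C3) and (C4). A word $R_{i_m}\cdots R_{i_1}$ is
{\bf reduced} if adjacent letters differ. We read words from the right, so that
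$R_{i_1}$ is the first letter. We extend the dot product bilinearly to $\CC^d$,
and identify $\so(d)$ with $\bigwedge^2\RR^d$. Give $\CC^d$ the maximum of the
$|\cdot|_v$-values of the coordinates in the basis $u_1,\dots,u_d$ as a norm, and
likewise for tensors. Write $\xi\equiv\xi'$ if $\xi-\xi'$ has norm less than one.

\begin{lem}\label{lem:ping}
A non-empty reduced word $h$ is not the identity. Suppose that its first letter
$R_j$ differs from its last letter $R_i$. Then $h$ has simple eigenvalues
$\lambda^{\pm1}$ with $|\lambda|_v>1$, with eigenvectors $e_+\equiv u_i$ and
$e_-\equiv u_j$. All its other eigenvalues $\theta$ have $|\theta|_v=1$.
\end{lem}

\begin{proof}
Put $b=b_{12}$ and $\ell_j(x)=2x\cdot u_j/b$. By (C3), the matrix
$(b_{ij}/b)_{i,j\le d}$ and its inverse have norm one. Hence all $u_j$ and
$\ell_j$ have norm one, and $|\ell_j(u_i)|_v=1$ for $i\ne j$. Since
$R_j=I-b\,u_j\otimes\ell_j$, a reduced word of length $m$ with first letter $R_j$
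and last letter $R_i$ satisfies
$$
b^{-m}h\equiv\zeta\, u_i\otimes\ell_j\,,\qquad|\zeta|_v=1\,.
$$
Thus $h$ has norm $|b|_v^m>1$, and $h\ne I$.

If $i\ne j$, the right-hand side has rank one and non-zero trace over the residue
field. So $h$ has exactly one eigenvalue $\lambda$ with $|\lambda|_v=|b|_v^m$,
and a corresponding eigenvector is congruent to $u_i$. The same applies to
$h^{-1}$ and $u_j$. Each $R_l$ is a rank one perturbation of $I$, so
$\bigwedge^2R_l$ has norm at most $|b|_v$. Therefore $|\lambda\theta|_v\le|b|_v^m$
for every other eigenvalue $\theta$. The claim follows, because the spectrum of
an orthogonal matrix is invariant under inversion.
\end{proof}

Thus we may identify elements of $\Gamma$ with reduced words. Below, $\pi$ denotes
a direct sum of copies of the standard or of the adjoint representation of
$O(d)$.

\begin{lem}\label{lem:stab}
Let $z_1,\dots,z_d$ be reduced words of equal length, where $z_i$ has first letter
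$R_i$. If $E$ is a subspace with $\pi(z_1)E=\dots=\pi(z_d)E$, then $E$ is
$SO(d)$-invariant. In particular, {\rm (C2)} holds.
\end{lem}

\begin{proof}
For $i<j$, the element $h=z_i^{-1}z_j$ preserves $E$. The two words have the same
length and different first letters, so these letters survive cancellation. Hence
Lemma~\ref{lem:ping} applies to $h$. A suitable multiple of $e_+\wedge e_-$ acts as
$\pm1$ on $e_\pm$, and annihilates the other eigenvectors of $h$. In the
representation $\pi$, it therefore acts on the $\theta$-eigenspace of the
diagonalizable map $\pi(h)$ as the scalar $\log|\theta|_v/\log|\lambda|_v$. So it
preserves the complexification of $E$. Since $e_+\wedge e_-\equiv u_i\wedge u_j$,
these elements form a basis of $\so(d,\CC)$ as $i<j$ vary. This proves the first
claim.

The closure of $\Gamma$ is infinite. Taking $z_i=R_i$ shows that its Lie algebra is
a non-zero ideal. It is all of $\so(d)$, because $\so(d)$ is simple for $d\ne4$,
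and a reflection exchanges the two simple ideals of $\so(4)$.
\end{proof}

In the basis $u_1,\dots,u_d$, the entries of $R_j$ are integer polynomials in the
$b_{il}$, divided by $\det(b_{il})_{i,l\le d}$. Hence (C4) has the following
consequence for the standard and the adjoint representation, when $n$ is large.
\begin{itemize}
\item[(D)] Consider a determinant of order at most $d^4$, whose entries are matrix
entries of $\pi(w)$ or $\pi(w)-I$ for words $w$ of length at most $2n$. It is
either zero or at least $e^{-n^\beta}$ in modulus. If the $b_{ij}$ are algebraic,
the bound is $e^{-Cn}$.
\end{itemize}
Write $\so(d)=\bigoplus_i\fg_i$ as a sum of simple ideals, with two summands for
$d=4$ and one otherwise. The components of $Y\in\so(d)$ are denoted by $Y_i$, and
$|\cdot|$ is the Hilbert-Schmidt norm.

\begin{lem}\label{lem:small}
Let $a=\exp Y\ne I$ be a word of length at most $2n$, with $|Y|$ small and $n$
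large. Then $|Y_i|\ge e^{-n^\beta}$ for every $i$.
\end{lem}

\begin{proof}
For $d\ne4$, apply (D) to an entry of $a-I$. Let $d=4$. As $a$ has even length, it
is conjugate to a reduced word whose first and last letters differ. By
Lemma~\ref{lem:ping}, $\Ad(a)$ has four eigenvalues $\lambda^{\pm1}\theta$ different
from $1$. So some minor of order four of $\Ad(a)-I$ is non-zero. All such minors are
$O(|Y_1|^2|Y_2|^2)$, and (D) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Escape from subspaces}
\label{sec:escape}

We assume (C1) as well. Set $W_0=I$. Let $W_n=R_{U_n}W_{n-1}$ if
$X_{n-1}\cdot U_n<0$, and $W_n=W_{n-1}$ otherwise. After a reflection in direction
$u$, the point satisfies $X\cdot u>0$ until it moves again. So letters are never
cancelled, and each $W_j$ with $j\le n$ is an initial segment of the reduced word
$W_n$. We write $P_x$ for probabilities when $X_0=x$, and
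$p_n(x,w)=P_x(W_n=w)$.

\begin{lem}\label{lem:coset}
There are $c,C>0$, depending on $\pi$, such that
$P_x(\pi(W_n)E=E')\le Ce^{-cn}$ for all $x$, all subspaces $E'$, and all subspaces
$E$ that are not $SO(d)$-invariant.
\end{lem}

\begin{proof}
The set $O=\{y\mid y\cdot u_i<0\text{ for }i\le d\}$ is open and non-empty. By (F1)
there is $\ell$ such that $O$ can be reached from every point in fewer than $\ell$
steps. Fix $m\le n$. Call a word alive if it is an initial segment of a reduced word
$w'$ of length $m$ with $\pi(w')E=E'$.

Suppose that $X_j\in O$ and $W_j=w$. Each of $R_1w,\dots,R_dw$ is then a possible
value of $W_{j+1}$. If all of them were alive, Lemma~\ref{lem:stab} would show that
$\pi(w)E$, and hence $E$, is $SO(d)$-invariant. So in every block of $\ell$ steps,
the word ceases to be alive with conditional probability at least $\mu_*^\ell$. This
cannot be undone later. Summing over $m$ gives the bound
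$(n+1)(1-\mu_*^\ell)^{\lfloor n/\ell\rfloor}$.
\end{proof}

\begin{lem}\label{lem:span}
Let $\pi_0$ be the standard or the adjoint representation. There is $c>0$ such that
the following holds for large $n$ and all $x$. If $P_x(W_n\in\cW)\ge e^{-cn}$, then
there are $\gamma_1,\dots,\gamma_m\in\cW$, with $m\le d^4$ and $p_n(x,\gamma_l)>0$,
such that for all $g$ in the component of $O(d)$ that contains $\gamma_1$,
$$
\pi_0(g)=\sum_{l=1}^m\alpha_l\,\pi_0(\gamma_l)\,,\qquad|\alpha_l|\le e^{n^\beta}\,.
$$
If the $b_{ij}$ are algebraic, then $|\alpha_l|\le e^{Cn}$.
\end{lem}

\begin{proof}
Discard the words of probability zero. Let $\pi$ be the action by left
multiplication on the endomorphisms of the space of $\pi_0$. Let $E'$ be the span of
$\pi_0(\cW)$, and $E_0'$ its largest $SO(d)$-invariant subspace. For a subspace $E$,
consider the event
$$
A_n(E)=\{\pi(W_n)E\subset E',\ \pi(W_n)E\not\subset E_0'\}\,.
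$$
We claim that $P_x(A_n(E))\le Ce^{-cn}$, uniformly in $x$, $E$, and $E'$. The proof is
by downward induction on $\dim E$. If $E$ is $SO(d)$-invariant, and in particular if it
is the whole space, the event is empty.

Otherwise write $n=n_1+n_2$, condition on the first $n_1$ steps, and put
$E_1=\pi(W_{n_1})E$. Let $E_2\supset E_1$ be the intersection of those subspaces
$\pi(z)^{-1}E'$ that contain $E_1$, where $z$ ranges over words of length at most $n_2$.
A bounded number of them already has the same intersection. So $E_2$ belongs to a
deterministic list of at most $Ce^{Cn_2}$ subspaces. By Lemma~\ref{lem:coset}, the
probability that $E_1=E_2$ is at most $Ce^{Cn_2-cn_1}$. If $E_1\ne E_2$, the conditional
probability of $A_n(E)$ is at most $\sup_yP_y(A_{n_2}(E_2))$, and the inductive
hypothesis applies. Taking $n_2$ to be a small multiple of $n$ proves the claim.

Now let $E$ be spanned by the identity. After decreasing $c$, the claim yields
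$\gamma_1\in\cW$ with $\pi_0(\gamma_1)\in E_0'$. Thus $E'$ contains
$\pi_0(SO(d)\gamma_1)$. Extend $\pi_0(\gamma_1)$ to a basis of $E'$ taken from
$\pi_0(\cW)$. All matrices involved are bounded, so Cramer's rule and (D) bound the
coefficients.
\end{proof}

Let $\Delta(x)=\min_{u\in G}|x\cdot u|$. After adjusting $c$ and $\beta$, we have for
large $n$, all $x$ and $w$, and all $j\ge n$,
\begin{equation}\label{eq:escape}
p_n(x,w)\le e^{-cn}\,,\qquad P_x\bigl(\Delta(X_j)\le e^{-n^\beta}\bigr)\le e^{-cn}\,.
\end{equation}
For the first bound, note that one matrix cannot span a component of $O(d)$. For the
second, the Markov property reduces us to $j=n$. Apply Lemma~\ref{lem:span} to the words
with $|wx\cdot u|$ small, and choose $g$ with $gx=u$.

We call a word $w$ {\bf $\eps$-safe} at $x$ if $\Delta(zx)>\eps$ for all initial segments
$z$ of $w$, including $I$ and $w$. In that case the same sequences of directions produce
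$w$ from every point of $B(x,\eps)$. In particular, $p_n(\cdot,w)$ is constant on that
ball.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximate symmetries}
\label{sec:sym}

Let $V(s)=\{g\in SO(d)\mid|g-I|\le s\}$. For a measure $\nu$, let $g\nu$ be its image under
$g$, and let $K_s\nu$ be the Haar average of $g\nu$ over $g\in V(s)$. The operator $K_s$
commutes with $O(d)$ and moves mass by at most $s$. For probability measures and small $s$,
the density of $K_s\nu$ is at most $Cs^{-d^2}$, and
\begin{equation}\label{eq:K}
\|K_s\nu-K_s\nu'\|\le C\,d_W(\nu,\nu')/s\,.
\end{equation}
Write $\Ent(f\sigma)=\int f\log f\,d\sigma$. For a small $\delta>0$, put
$$
\cD(\nu)=\Ent(\nu)-\Ent(K_\delta\nu)\,.
$$
By convexity, $0\le\cD(\nu)\le\Ent(\nu)$. We use standard facts about mutual information,
including the inequalities of Fano and Pinsker~\cite{CT}.

\begin{lem}\label{lem:info}
Let $X_0$ have a law $\nu$ with bounded density, and let $\theta$ be the probability that
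$W_n$ is not $\delta$-safe at $X_0$. There are numbers $e_w\ge0$ with
$$
\Bigl(\sum_we_w\Bigr)^2\le2\bigl(\cD(\nu)-\cD(T^n\#\nu)\bigr)+Cn\sqrt\theta
$$
and the following property. If $w,w'$ are $\eps$-safe at $x$, have positive probability
under $P_x$, and satisfy $2\delta+|w-w'|\le\eps/2$, then
$$
|w^{-1}w'\nu-\nu|\bigl(B(x,\eps/2)\bigr)\le
\frac{e_w}{p_n(x,w)}+\frac{e_{w'}}{p_n(x,w')}+\frac{C|w-w'|}\delta\,.
$$
\end{lem}

\begin{proof}
Write $W=W_n$ and $U=(U_1,\dots,U_n)$. Let $g$ be uniform in $V(\delta)$ and independent of
everything else, and set $Y_j=gX_j$. Given $W=w$, the laws of $X_n$ and $Y_n$ are the images
under the isometry $w$ of the laws of $X_0$ and $Y_0$. So the conditional entropies agree, and
\begin{align*}
I(W;X_n)-I(W;X_0)&=\Ent(\nu)-\Ent(T^n\#\nu)\,,\\
I(W;Y_n)-I(W;Y_0)&=\Ent(K_\delta\nu)-\Ent(K_\delta T^n\#\nu)\,.
\end{align*}
Since $W$ and $Y_j$ are independent given $X_j$, subtracting yields
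\begin{equation}\label{eq:info}
I(W;X_n\mid Y_n)=I(W;X_0\mid Y_0)+\cD(\nu)-\cD(T^n\#\nu)\,.
\end{equation}
If $W$ is $\delta$-safe at $X_0$, then it equals the word produced by $U$ from $Y_0$. As $U$ is
independent of $(X_0,Y_0)$, Fano's inequality gives
$$
I(W;X_0\mid Y_0)\le I(W;X_0\mid U,Y_0)\le H(W\mid U,Y_0)\le Cn\sqrt\theta\,.
$$

Let $\Pi$ be the Markov kernel given by the conditional law of $X_n$ given $Y_n$. We choose a
version that moves mass by at most $\delta$. Define
$$
\lambda_w=w\bigl(p_n(\cdot,w)\,\nu\bigr)\,,\qquad e_w=\|\lambda_w-\Pi K_\delta\lambda_w\|\,.
$$
Here $\lambda_w$ is the law of $X_n$ on the event $W=w$. The measure $\Pi K_\delta\lambda_w$
results if $X_n$ is resampled from $Y_n$ without looking at $W$. By Pinsker's inequality,
$(\sum e_w)^2\le2I(W;X_n\mid Y_n)$, which gives the first claim.

Let $\nu_x$ be the restriction of $\nu$ to $B(x,\eps)$. Since $w$ is safe, we have
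$\lambda_w=p_n(x,w)\,w\nu_x$ on $B(wx,\eps)$. Hence, on $B(wx,\eps-2\delta)$, the measure $w\nu$
differs from $\Pi K_\delta w\nu_x$ by at most $e_w/p_n(x,w)$ in variation. The same holds for $w'$.
Both of these balls contain $B(wx,\eps/2)$, and
$\|\Pi K_\delta(w\nu_x-w'\nu_x)\|\le C|w-w'|/\delta$ by Eq.~\eqref{eq:K}. We add the three errors
and apply $w^{-1}$.
\end{proof}

The next lemma produces all small scales from a single one. Let $q=(q_i)$ have one coordinate for
each ideal $\fg_i$, and write $q+j$ for the result of adding $j$ to every coordinate. Set
$$
\cN(q)=\{\exp Z\mid|Z_i|\le e^{-q_i}\text{ for all }i\}\,.
$$
For a symmetric set $\cS\subset SO(d)$, let $\cS^M$ be the set of products of at most $M$ of its
elements.

\begin{lem}\label{lem:SK}
There are constants $\ell$ and $A$, depending only on $d$, with the following property. If
$\ell\le q_i\le Q$ for all $i$, and $\cN(q)\subset\cN(q+\ell)\,\cS^M$, then
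$$
V(e^{-5Q^2})\subset V(r)\,\cS^{M\log^A(1/r)}\qquad(0<r<e^{-5Q^2})\,.
$$
\end{lem}

\begin{proof}
Say that $p$ has cost at most $M'$ if $\cN(p)\subset\cN(p+1)\cS^{M'}$. If $p,\dots,p+j-1$ all have cost
at most $M'$, then $\cN(p)\subset\cN(p+j)\cS^{jM'}$.

There are integers $C_0,C_1,j_0$, depending on $d$, such that the following rule holds whenever all
coordinates of $p,p'$ are large:
\begin{itemize}
\item[($*$)] If $p+j$ and $p'+j$ have cost at most $M'$ for $0\le j<j_0$, then $p+p'+C_0$ has cost at
most $C_1M'$.
\end{itemize}
Indeed, each $\fg_i$ is perfect. So for suitable $C_0$, the logarithm $Z$ of any element of
$\cN(p+p'+C_0)$ is a sum of boundedly many brackets $[X,Y]$, with $\exp X\in\cN(p)$ and
$\exp Y\in\cN(p')$. Approximate these exponentials by elements of $\cS^{j_0M'}$, up to $\cN(p+j_0)$ and
$\cN(p'+j_0)$, and multiply the group commutators. We apply the Baker-Campbell-Hausdorff formula in each
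ideal. It shows that the logarithm of the product differs from $Z$, in the $i$-th component, by
$$
O\bigl(e^{-p_i-p_i'}(e^{-j_0}+e^{-p_i}+e^{-p_i'})\bigr)\,.
$$
This proves ($*$) when $j_0$ and the coordinates are large compared with $C_0$.

Take $\ell$ large, in particular $\ell\ge2j_0+C_0+2$. Put $q^{(m)}=mq+(m-1)C_0$. We claim that
$q^{(m)}+j$ has cost at most $M_m=MC_1^{\lceil\log_2m\rceil}$ for all integers $0\le j\le m+2j_0$. For
$m=1$ this follows from the hypothesis. For $m>1$, split $m=m'+m''$ as evenly as possible, and write
$j=j'+j''$ with $0\le j'\le m'+j_0$ and $0\le j''\le m''+j_0$. Then apply ($*$) to $q^{(m')}+j'$ and
$q^{(m'')}+j''$.

For $m\ge Q+C_0$ we have $q^{(m)}+m\ge q^{(m+1)}$ in every coordinate. Therefore
$\cN(q^{(m)})\subset\cN(q^{(m+1)})\cS^{mM_m}$. We chain these inclusions, starting from
$m=\lceil Q+C_0\rceil$, where $\cN(q^{(m)})\supset V(e^{-5Q^2})$. We stop at $m=\lceil\log(1/r)\rceil$,
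where $\cN(q^{(m)})\subset V(r)$.
\end{proof}

Combining the two lemmas, we show that the walk quickly becomes flat across a very long range of scales.

\begin{prop}\label{prop:flat}
There is a constant $A_1$ with the following property. For small $r>0$, put
$$
\Lambda=\log(1/r)\,,\qquad s=s(r)=\exp\bigl(-(\log\Lambda)^{A_1}\bigr)\,.
$$
Then for every probability measure $\nu$ there is $j\le\Lambda^{A_1}$ with
$$
\|K_r(T^j\#\nu)-K_s(T^j\#\nu)\|\le1/\log\Lambda\,.
$$
\end{prop}

\begin{proof}
Let $A_1=\max\{7\beta^2,4A+14\}$, and set
$$
n=\lceil(\log\Lambda)^{3\beta}\rceil\,,\quad L=\lceil(\log n)^{\beta+2}\rceil\,,\quad
\eps=e^{-(\log n)^{\beta+1}}\,,\quad\delta=e^{-\sqrt n}\,.
$$
As $r\to0$, every quantity of the form $\exp((\log n)^C)$ is $\Lambda^{o(1)}$, while
$\exp(-cn^{1/(2\beta)})$ is smaller than any power of $1/\Lambda$.

\smallskip\noindent{\em Step 1: The choice of a time.}
Let $\nu_j=T^j\#(K_{r^2}T^n\#\nu)$. Folds do not increase distances, so $\nu_j$ can be coupled with
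$T^{n+j}\#\nu$ at distance at most $r^2$. By Eq.~\eqref{eq:escape}, for all $j\ge0$,
\begin{equation}\label{eq:crease}
\nu_j\{\Delta\le2\eps\}\le n^{-3}\,,\qquad\nu_j\{\Delta\le\delta\}\le\exp(-cn^{1/(2\beta)})\,.
\end{equation}
Consider $\lceil\Lambda^{4A+13}\rceil$ consecutive blocks of $n+L$ steps. Since $\cD\ge0$ and
$\cD(\nu_0)\le C\Lambda$, there is a block over which $\cD$ decreases by at most $C\Lambda^{-4A-12}$. Let
$\tilde\nu=\nu_j$ be the law at its start, so that $n+j\le\Lambda^{A_1}$. We apply Lemma~\ref{lem:info} to
$\tilde\nu$, with $n+L$ steps, and obtain
$$
\sum_we_w\le\eta^2\,,\qquad\eta=C\Lambda^{-A-3}\,.
$$
Call $x$ regular if, under $P_x$, the word $W_{n+L}$ is $2\eps$-safe at $x$ with probability at least $3/4$.
By Eq.~\eqref{eq:crease}, the other points have $\tilde\nu$-measure at most $Cn^{-2}$.

\smallskip\noindent{\em Step 2: Small symmetries near a regular point $x$.}
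With $P_x$-probability at least $1/2$, the word $\gamma=W_L$ has two properties. It is $2\eps$-safe at $x$,
and under $P_{\gamma x}$ the word $W_n$ is $2\eps$-safe at $\gamma x$ with probability at least $1/2$. By the
pigeonhole principle, there is a set $\cW$ of such words, all of the same parity, whose endpoints $\gamma x$
lie within $\eps$ of each other, and which has probability at least $c\eps^d$. This exceeds the threshold in
Lemma~\ref{lem:span} at time $L$. Let $\gamma_1,\dots,\gamma_m\in\cW$ be the words that lemma provides for the
adjoint representation, and put $y=\gamma_1x$.

If $w$ is $2\eps$-safe at $y$ and $p_n(y,w)>0$, then each $w\gamma_l$ is $\eps$-safe at $x$, and
$$
p_{n+L}(x,w\gamma_l)\ge\mu_*^L\,p_n(y,w)\,.
$$
Call such a $w$ good if $e_{w\gamma_l}\le\eta\,p_n(y,w)$ for all $l$. The good words have $P_y$-probability at
least $1/2-m\eta\ge1/4$. By Eq.~\eqref{eq:escape} there are at least $e^{cn}/4$ of them. Since
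$\dim O(d)<d^2$, two distinct good words $w,w'$ satisfy $|w-w'|\le t:=e^{-cn/d^2}$. Define
$$
a=w^{-1}w'\,,\qquad a_l=\gamma_l^{-1}a\gamma_l=(w\gamma_l)^{-1}(w'\gamma_l)\,,\qquad
\cS=\{a_l^{\pm1}\mid l\le m\}\,.
$$
Lemma~\ref{lem:info} shows that for all $h\in\cS$,
\begin{equation}\label{eq:sym}
|h\tilde\nu-\tilde\nu|\bigl(B(x,\eps/2)\bigr)\le2\eta\mu_*^{-L}+Ct/\delta\le\Lambda^{-A-2}\,.
\end{equation}

\smallskip\noindent{\em Step 3: Passing to all small rotations.}
Let $Y=\log a_1$. By Lemma~\ref{lem:small}, $e^{-n^\beta}\le|Y_i|\le Ct$ for every $i$. As the $\gamma_l$ have
the same parity, each $\log a_l$ lies in the $SO(d)$-orbit of $Y$, and so its components have the norms
$|Y_i|$. Transposing the identity in Lemma~\ref{lem:span}, we see that every point of this orbit is a linear
combination of the $\log a_l$ with coefficients at most $e^{L^\beta}$. By Schur orthogonality,
$$
Z=\frac{\dim\fg_i}{|Y_i|^2}\int_{SO(d)}\langle\Ad(g)Y,Z\rangle\,\Ad(g)Y\,dg\qquad(Z\in\fg_i)\,.
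$$
Let $K$ be a large constant. It follows that every $Z$ with $|Z_i|\le K|Y_i|$ for all $i$ equals
$\sum_l\alpha_l\log a_l$, with $|\alpha_l|\le CKe^{L^\beta}=\Lambda^{o(1)}$.

Round each $\alpha_l$ to an integer $k_l$, and form $\prod_la_l^{k_l}$. The logarithm of this product differs
from $Z$, in the $i$-th component, by at most $m|Y_i|+\Lambda^{o(1)}|Y_i|^2\le2m|Y_i|$. For $K$ large, the
hypothesis of Lemma~\ref{lem:SK} therefore holds with $e^{-q_i}=K|Y_i|$, $Q=n^\beta$, and $M=\Lambda^{o(1)}$.
Note that $s\le e^{-5Q^2}$. Hence every $g\in V(s)$ can be written as $g=g'h$, where $g'\in V(r^2)$ and
$h=h_1\cdots h_N$, with $h_i\in\cS$ and $N\le\Lambda^{A+1}$.

We have $h\tilde\nu-\tilde\nu=\sum_ih_1\cdots h_{i-1}(h_i\tilde\nu-\tilde\nu)$, and each partial product moves
points by at most $Nt\le\eps/4$. By Eq.~\eqref{eq:sym},
$|h\tilde\nu-\tilde\nu|(B(x,\eps/4))\le\Lambda^{-1}$. Together with Eq.~\eqref{eq:K}, this gives
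\begin{equation}\label{eq:local}
|K_r(g\tilde\nu-\tilde\nu)|\bigl(B(x,\eps/8)\bigr)\le\Lambda^{-1}+Cr\qquad(g\in V(s))\,.
\end{equation}

\smallskip\noindent{\em Step 4: Conclusion.}
The $\eps/16$-neighborhood of the regular set is covered by $C\eps^{-d}=\Lambda^{o(1)}$ balls $B(x,\eps/8)$ with
regular centers. Outside this neighborhood, $K_r\tilde\nu$ and $K_rg\tilde\nu$ have mass at most $Cn^{-2}$, because
$r+s<\eps/16$. So Eq.~\eqref{eq:local} implies $\|K_r(g\tilde\nu-\tilde\nu)\|\le Cn^{-2}$. Averaging over
$g\in V(s)$ yields $\|K_sK_r\tilde\nu-K_r\tilde\nu\|\le Cn^{-2}$. By Eq.~\eqref{eq:K}, we also have
$\|K_sK_r\tilde\nu-K_s\tilde\nu\|\le Cr/s$, and replacing $\tilde\nu$ by $T^{n+j}\#\nu$ costs at most $Cr$. The
total error is less than $1/\log\Lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absolute continuity and rates of convergence}
\label{sec:rates}

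We can now prove the first two theorems. Corollary~\ref{cor:ae} follows from the first one and
Proposition~\ref{prop:examples}.

\begin{proof}[Proof of Theorem~\ref{Thm:ac}]
Choose $r_0$ small, and define $r_{i+1}$ by $s(r_{i+1})=r_i$. The numbers $\log\log(1/r_i)$ grow at least
geometrically. Proposition~\ref{prop:flat}, applied to $\nu=\rho$, shows that the absolutely continuous
measures $K_{r_i}\rho$ form a Cauchy sequence in total variation. Their weak limit is $\rho$. So $\rho$ has a
density $f$. Since $\rho$ dominates $\mu_*$ times its image under each $F_u$, the set $\{f>0\}$ satisfies the
hypothesis of (F3). Hence $f>0$ almost everywhere.

For the rate, let $\tau(r)$ be the least $n$ with $\omega(n)\le r$. Take $r$ small, and let $\Lambda$ and $s$ be
as in Proposition~\ref{prop:flat}. We apply the proposition to $\rho$ and to $\nu=T^{\tau(s^2)}\#\delta_x$.
Together with Eq.~\eqref{eq:K}, it gives $j\le\Lambda^{A_1}$ with
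$$
\|K_r(T^j\#\nu)-K_r\rho\|\le2/\log\Lambda+Cs\le1/2\,.
$$
So $T^j\#\nu$ and $\rho$ can be coupled within distance $2r$ with probability at least $3/4$. This persists at
later times, if both points are folded in the same directions.

Thus the walks from any two points can be coupled so that, after $\tau(s^2)+\lceil\Lambda^{A_1}\rceil$ steps,
they are within $4r$ with probability at least $1/2$. We repeat the attempt until it succeeds, and use common
directions from then on. After $\lceil\log_2(2/r)\rceil$ rounds, the expected distance is at most $5r$. Averaging
one starting point against $\rho$, we get
$$
\tau(5r)\le C\Lambda\bigl(\tau(s^2)+\Lambda^{A_1}\bigr)\,.
$$
For small $r$ we have $s^2\ge10r$ and $\log^{A_1+2}(1/s^2)\le\Lambda$. Since $\tau$ is finite, induction over
dyadic ranges of $r$ gives $\tau(r)\le C\log^{A_1+2}(1/r)$ for $r\le1/e$. This proves the bound for every
$\alpha<1/(A_1+2)$.
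\end{proof}

For the second theorem we need the flattening lemma of Benoist and de~Saxc\'e. Give $SO(d)$ a bi-invariant
Riemannian metric. Let $P_\delta$ be the normalized indicator function of the ball of radius $\delta$ about $I$,
and write $\lambda_\delta=\lambda*P_\delta$.

\begin{lem}[{\cite[Lemma 2.5]{BdS}}]\label{lem:BdS}
Let $d\ge3$, $d\ne4$, and $\kappa>0$. There is $\eps>0$ such that the following holds for small $\delta$. Let
$\lambda$ be a symmetric probability measure on $SO(d)$ with $\|\lambda_\delta\|_2^2\ge\delta^{-1/2}$. Suppose that
for all $t\ge\delta$, the measure $\lambda*\lambda$ gives mass at most $\delta^{-\eps}t^\kappa$ to the
$t$-neighborhood of every proper closed connected subgroup. Then
$\|\lambda_\delta*\lambda_\delta\|_2\le\delta^\eps\|\lambda_\delta\|_2$.
\end{lem}

Let $\cH[a,b]$ be the span of the spherical harmonics with degree in $[a,b]$.

\begin{lem}\label{lem:freq}
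Under the assumptions of Theorem~\ref{Thm:exp}, there is $\theta\in(0,1)$ such that for every large $N$ there is
$n_N\le C\log N$ with
$$
\|T^{n_N}\phi\|_\infty\le N^{-\theta}\|\phi\|_\infty\qquad(\phi\in\cH[N/2,2N])\,.
$$
\end{lem}

\begin{proof}
Let $n=\lceil2\log N\rceil$. The standard and the adjoint representation $\pi_0$ are irreducible under $SO(d)$. So
for unit vectors $\xi,\zeta$, the function $|\langle\pi_0(g)\xi,\zeta\rangle|$ has a maximum of at least $1/d$ on each
component of $O(d)$. We apply the algebraic case of Lemma~\ref{lem:span} to the last
$\lfloor c\log(1/t)\rfloor$ steps, conditionally on the earlier ones. This gives $\kappa\in(0,1)$ with
\begin{equation}\label{eq:poly}
P_x\bigl(|\langle\pi_0(W_j)\xi,\zeta\rangle|\le t\bigr)\le Ct^\kappa\qquad(j\ge n,\ t\ge e^{-n})\,.
\end{equation}

We first freeze the starting point. Define $S_y\phi(x)=\sum_wp_n(y,w)\phi(wx)$, so that $T^n\phi(x)=S_x\phi(x)$. We
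claim that for some $\theta_0\in(0,1)$ and all $y$,
\begin{equation}\label{eq:frozen}
\|S_y\phi\|_2\le2N^{-\theta_0}\|\phi\|_2\qquad(\phi\in\cH[N/4,4N])\,.
\end{equation}
Take the part of $p_n(y,\cdot)$ on one component of $O(d)$ and translate it into $SO(d)$. Add a multiple of Haar
measure to obtain a probability measure $\lambda'$. It suffices to show that $\lambda'$ acts with norm at most
$N^{-\theta_0}$ on these harmonics.

Let $H$ be a proper closed connected subgroup. Choose orthonormal $\xi,\zeta\in\so(d)$ with
$\langle\Ad(h)\xi,\zeta\rangle=0$ on $H$. Eq.~\eqref{eq:poly}, and the corresponding bound for Haar measure, show that
$\lambda'$ gives mass at most $Ct^\kappa$ to the $t$-neighborhood of each coset $gH$, after decreasing $\kappa$ if
necessary. Let $\check\lambda'$ be the image of $\lambda'$ under inversion. All convolution powers of
$\lambda=\check\lambda'*\lambda'$ then satisfy the subgroup condition of Lemma~\ref{lem:BdS}, at the scale $\delta=c/N$.
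Since $P_\delta\le CP_\delta*P_\delta$, a bounded number of squarings gives
$\|(\lambda^{*m_0})_\delta\|_2^2\le\delta^{-1/2}$, with $m_0$ bounded.

The harmonics of degree $l\in[N/4,4N]$ form an irreducible representation $\pi_l$ of dimension at least $l$. For small
$c$ we have $\|\pi_l(P_\delta)-I\|\le1/2$. Parseval's identity yields $l\,\|\pi_l(\lambda')\|^{4m_0}\le4\delta^{-1/2}$,
which proves Eq.~\eqref{eq:frozen}.

Next we let the starting point vary. Let $q=\lfloor N^{\theta_0/(4d)}\rfloor$. Let $\chi(x,y)$ be the multiple of
$(1+x\cdot y)^q$ that has integral one in $y$. Then $\chi\le Cq^d$ and
$\int\chi(x,y)|x-y|^2\,d\sigma(y)\le C/q$. Define a Markov operator by
$$
\tilde T\phi(x)=\int\chi(x,y)\,S_y\phi(x)\,d\sigma(y)\,.
$$
It changes degrees by at most $q$. By Eq.~\eqref{eq:frozen}, it has $L^2$-norm at most $N^{-\theta_0/2}$ on
$\cH[N/4,4N]$. Fix $m=\lceil2(d+1)/\theta_0\rceil$. For $\phi\in\cH[N/2,2N]$ and large $N$, we obtain
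$$
\|\tilde T^m\phi\|_\infty\le CN^d\|\tilde T^m\phi\|_2\le CN^{-1}\|\phi\|_\infty\,.
$$

Let $\theta_x$ be the $P_x$-probability that $W_n$ is not $q^{-1/4}$-safe at $x$. Then
$$
|(T^n-\tilde T)\psi(x)|\le C\bigl(\theta_x+q^{-1/2}\bigr)\|\psi\|_\infty
$$
for all bounded $\psi$. By Eq.~\eqref{eq:poly}, the average of $\theta_x$ over the position of the walk at any time
$j\ge n$ is at most $Cnq^{-\kappa/4}$. Consequently each term in
$$
T^{(m+1)n}-T^n\tilde T^m=\sum_{i=0}^{m-1}T^{(i+1)n}\,(T^n-\tilde T)\,\tilde T^{m-1-i}
$$
has norm at most $Cnq^{-\kappa/4}$ on bounded functions. The lemma follows with $n_N=(m+1)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:exp}]
The law of $X_n$ has at most $k^n$ atoms. By Theorem~\ref{Thm:ac}, for small $c$, the balls of radius
$ck^{-n/(d-1)}$ about them have total $\rho$-measure at most $1/2$. This gives the lower bound.

For the upper bound, let $[\phi]$ be the H\"older seminorm of exponent $1/2$. Let $\Omega(n)\le2$ be the supremum of the
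oscillation of $T^n\phi$ over $[\phi]\le1$, and set $\Omega(n)=2$ for $n<0$. It suffices to show that $\Omega$ decays
exponentially. We use de la Vall\'ee Poussin means and the inequalities of Jackson and Bernstein on the
sphere~\cite{DX}. For any $j_0$, they decompose a function with $[\phi]\le1$ as
$$
\phi=\phi_*+\sum_{j>j_0}\phi_j\,,\qquad\phi_j\in\cH[2^{j-1},2^{j+1}]\,,\qquad\|\phi_j\|_\infty\le C2^{-j/2}\,.
$$
Here $\phi_j$ has Lipschitz constant at most $C2^{j/2}$, and that of $\phi_*$ is bounded in terms of $j_0$.

The operator $T$ does not increase Lipschitz constants. Moreover, $[\psi]^2$ is at most the product of the oscillation
and the Lipschitz constant of $\psi$. Hence Lemma~\ref{lem:freq} gives times $m_j\le Cj$ with
$[T^{m_j}\phi_j]\le C2^{-\theta j/2}$. Since $\omega(n)\to0$, there is also $m_*=m_*(j_0)$ with
$[T^{m_*}\phi_*]\le1/4$. Therefore, for $n\ge m_*$,
$$
\Omega(n)\le\tfrac14\,\Omega(n-m_*)+C\sum_{j>j_0}2^{-\theta j/2}\,\Omega(n-m_j)\,.
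$$
For the terms with $m_j>n$ we have simply used the bound on $\|\phi_j\|_\infty$. Choose $c>0$ with
$e^{cm_j}\le2^{\theta j/4}$ for all large $j$. Then choose $j_0$ with $C\sum_{j>j_0}2^{-\theta j/4}\le1/2$, and
decrease $c$ so that $e^{cm_*}\le2$. By induction on $n$, we get $\Omega(n)\le4e^{-cn}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular measures on the circle}
\label{sec:circle}

For $d=2$ the rotations commute, and an invariant density meets a cohomological obstruction.

\begin{proof}[Proof of Theorem~\ref{Thm:circle}]
Conditions (C1) and (C2) hold. The operator $T\#$ preserves absolute continuity, so the absolutely continuous part of
$\rho$ is invariant. By uniqueness, $\rho$ is either singular or absolutely continuous, as noted in~\cite{BCD}. Suppose
that it has a density $f$. By (F3), $f>0$ almost everywhere. All identities below hold almost everywhere.

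For $z\in\{u,v\}$, the walk jumps from $x$ to $R_zx$ with probability $q_z(x)$, which equals $\mu(\{z\})$ if $x\cdot z<0$
and $\mu(\{-z\})$ if $x\cdot z>0$. The net current
$$
J_z=fq_z-(fq_z)\circ R_z
$$
is odd under $R_z$. Invariance means that $J_u+J_v=0$. So $J_u$ is odd under both reflections, and hence invariant under
the irrational rotation $R_uR_v$. By ergodicity it is constant, and being odd it vanishes. Thus $J_u=J_v=0$, which says
that $\varphi=\log f$ satisfies
$$
\varphi(R_zx)-\varphi(x)=-\alpha_z\sgn(x\cdot z)\,,\qquad\alpha_z=\log\frac{\mu(\{z\})}{\mu(\{-z\})}\,.
$$
Changing the signs of $u$ and $v$, we may assume that $\alpha_u,\alpha_v\ge0$. Their sum is positive, because $\mu$ is
not even.

Let $M$ be the reflection that exchanges $u$ and $v$, so that $MR_u=R_vM$. Put
$$
\Phi=\frac{\varphi+\varphi\circ M}{\alpha_u+\alpha_v}\,.
$$
Then $\Phi\circ M=\Phi$ and $\Phi(R_ux)-\Phi(x)=-\sgn(x\cdot u)$. Consequently $\psi=e^{i\pi\Phi}$ satisfies
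$\psi\circ MR_u=-\psi$. But $MR_u$ is a rotation by an angle incommensurable with $\pi$, and its square is ergodic. So
$\psi$ is constant, which is impossible.
\end{proof}

Two problems remain.

\begin{qu}
Let $d\ge3$. Are {\rm (C1)} and {\rm (C2)} alone sufficient for $\rho$ to be equivalent to $\sigma$?
\end{qu}

Our proof needs the walk to escape from subspaces. We obtained this from (C3), which prevents the word from ever
retracing its steps. We do not know how to exclude that relations in $\Gamma$, combined with uneven weights, trap the
walk.

\begin{qu}
Under the assumptions of Theorem~\ref{Thm:exp}, is the density of $\rho$ bounded away from zero and infinity?
\end{qu}

The restriction $d\ne4$ in that theorem comes from the use of Lemma~\ref{lem:BdS}, and we expect that it can be removed.

\begin{thebibliography}{99}

\bibitem{BdS} Y. Benoist and N. de Saxc\'e, A spectral gap theorem in simple Lie groups,
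{\em Invent. Math.} {\bf 205} (2016), 337--361; arXiv:1405.1808.

\bibitem{BG} J. Bourgain and A. Gamburd, On the spectral gap for finitely-generated subgroups of $SU(2)$,
{\em Invent. Math.} {\bf 171} (2008), 83--121.

\bibitem{BCD} A. Burchard, G. R. Chambers, and A. Dranovski, Ergodic properties of folding maps on spheres,
{\em Discrete Contin. Dyn. Syst.} {\bf 37} (2017), 1183--1200.

\bibitem{BF} A. Burchard and M. Fortier, Random polarizations, {\em Adv. Math.} {\bf 234} (2013), 550--573.

\bibitem{CG} J.-P. Conze and Y. Guivarc'h, Marches en milieu al\'eatoire et mesures quasi-invariantes pour un
syst\`eme dynamique, {\em Colloq. Math.} {\bf 84/85} (2000), 457--480.

\bibitem{CT} T. M. Cover and J. A. Thomas, {\em Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Cz} K. Czudek, Unique ergodicity of simple symmetric random walks on the circle, arXiv:2301.01496.

\bibitem{DX} F. Dai and Y. Xu, {\em Approximation Theory and Harmonic Analysis on Spheres and Balls},
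Springer, 2013.

\bibitem{DN} C. M. Dawson and M. A. Nielsen, The Solovay-Kitaev algorithm,
{\em Quantum Inf. Comput.} {\bf 6} (2006), 81--95.

\bibitem{Do} D. Dolgopyat, On mixing properties of compact group extensions of hyperbolic systems,
{\em Israel J. Math.} {\bf 130} (2002), 157--205.

\bibitem{EMO} A. Eskin, S. Mozes, and H. Oh, On uniform exponential growth for linear groups,
{\em Invent. Math.} {\bf 160} (2005), 1--30.

\bibitem{Ho} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy,
{\em Ann. of Math.} {\bf 180} (2014), 773--822.

\bibitem{KR} V. Kaloshin and I. Rodnianski, Diophantine properties of elements of $SO(3)$,
{\em Geom. Funct. Anal.} {\bf 11} (2001), 953--970.

\bibitem{Lam} T. Lam, The shape of a random affine Weyl group element and random core partitions,
{\em Ann. Probab.} {\bf 43} (2015), 1643--1662.

\bibitem{Si} Ya. G. Sinai, Simple random walks on tori, {\em J. Stat. Phys.} {\bf 94} (1999), 695--708.

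\bibitem{Ti} J. Tits, Free subgroups in linear groups, {\em J. Algebra} {\bf 20} (1972), 250--270.

\bibitem{Va} P. P. Varj\'u, Random walks in compact groups, {\em Doc. Math.} {\bf 18} (2013), 1137--1175.

\end{thebibliography}

\end{document}
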